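\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The four Lehmer constants of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"uck's version of Lehmer's problem attaches four constants to a group, according to whether one allows matrices or only group ring elements, and whether these may be singular. We show that for finite groups of order at least three, allowing singular matrices or elements changes nothing. The two remaining constants agree for large classes of groups, but differ for infinitely many dicyclic groups, one of which has order $248$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n$. Right multiplication by an $r\times s$ matrix $A$ over $\Z G$ is a map $(\Z G)^r\to(\Z G)^s$, and so is given by an integer matrix of size $rn\times sn$. Let $\Delta(A)$ be the product of the non-zero singular values of this integer matrix, with $\Delta(0)=1$. We call $A$ {\it nonsingular} if the integer matrix is square with non-zero determinant. L\"uck \cite{Lueck} introduced the {\it Lehmer constant}
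$$\Lambda(G)=\inf\{\Delta(A)^{1/n}\;:\;\Delta(A)>1\}$$
and three variants. For $\Lambda_1(G)$ only $1\times1$ matrices are admitted, for $\Lambda^w(G)$ only nonsingular matrices, and for $\Lambda_1^w(G)$ only nonsingular $1\times 1$ matrices. The definitions extend to all groups, and L\"uck's {\it Lehmer problem for arbitrary groups} asks what can be said about these four numbers.

For finite groups attention has centred on $\Lambda_1^w(G)$, which records the least non-trivial integer value of the group determinant. It goes back to Lind \cite{Lind}, and has been found for many cyclic \cite{Kaiblinger}, elementary abelian \cite{DP}, dihedral \cite{BP} and dicyclic \cite{PP} groups. For the others one has the elementary bounds (see \cite{Lueck,BP})
\begin{equation}\label{trivial}
2^{1/(2n)}\leq\Lambda(G)\leq \Lambda_1(G),\ \Lambda^w(G)\leq\Lambda_1^w(G)\leq (n-1)^{1/n}\qquad(n\geq3).
\end{equation}
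These hold because $\Delta(A)^2$ is an integer, while $1-\sum_{g\in G}g$ is nonsingular with $\Delta=n-1$.

We determine exactly which of the four constants coincide for all finite groups of order at least three. One always has
$$\Lambda(G)=\Lambda^w(G),\qquad \Lambda_1(G)=\Lambda_1^w(G),$$
and no further equality holds in general. For the dicyclic group of order $248$,
$$\Lambda(Q_{248})=7^{1/248},\qquad \Lambda_1(Q_{248})=9^{1/248}.$$
We also give a criterion for all four to agree, and this yields the exact value of $\Lambda(G)$ for several families.

\section{Fuglede--Kadison Determinants}

The number $\Delta(A)^{1/n}$ is the Fuglede--Kadison determinant of $A$ over the von Neumann algebra of $G$. For an infinite cyclic group and a $1\times1$ matrix that determinant is the Mahler measure of a polynomial, which explains the link with Lehmer's question. For finite groups it is easier to work with the integers
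$$\lambda(G)=\Lambda_1^w(G)^n,\qquad \mu(G)=\Lambda^w(G)^n .$$

If $A$ is a nonsingular $r\times r$ matrix, its cokernel $M=(\Z G)^r/(\Z G)^rA$ is a finite left $\Z G$-module. Decomposing the regular representation gives
\begin{equation}\label{frob}
\Delta(A)=|M|=\prod_{\rho}|\det\rho(A)|^{\deg\rho},
\end{equation}
where $\rho$ runs over the irreducible complex representations of $G$. The {\it reduced norm} $\Nrd(A)$ is the central element of $\Q G$ which acts in each $\rho$ as the scalar $\det\rho(A)$.

If $H$ is a subgroup of $G$ then $\Z G$ is free over $\Z H$. Hence $A$ may also be regarded as a larger nonsingular matrix over $\Z H$, with the same cokernel and the same $\Delta$.

Throughout, $C_n$ is the cyclic group of order $n$, $\Z_q$ is the ring of $q$-adic integers, and $|G|_q$ is the order of a Sylow $q$-subgroup of $G$.

\section{The dicyclic group}

For an odd prime $p$ let
$$Q_{8p}=\langle x,y\mid x^{4p}=1,\ y^2=x^{2p},\ y^{-1}xy=x^{-1}\rangle .$$
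Its regular representation is the sum, over the $4p$th roots of unity $\xi$, of the representations
$$\rho_\xi(x)=\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix},\qquad
\rho_\xi(y)=\begin{pmatrix}0&1\\ \xi^{2p}&0\end{pmatrix}.$$
Those with $\xi^4=1$ make up the regular representation of $Q_{8p}/\langle x^4\rangle\cong Q_8$. The others are irreducible, with $\rho_\xi\cong\rho_{\xi^{-1}}$. They are real if $\xi^{2p}=1$ and quaternionic if $\xi^{2p}=-1$.

For $a=f(x)+g(x)y$ in $\Z Q_{8p}$ put
$$d(\xi)=\det\rho_\xi(a)=f(\xi)f(\xi^{-1})-\xi^{2p}g(\xi)g(\xi^{-1}).$$
For $e=p,2p,4p$ let $N_e\in\Z$ be the norm of $d(\xi)$ from $\Q(\xi+\xi^{-1})$ to $\Q$, where $\xi$ has order $e$. If $a$ is nonsingular then
\begin{equation}\label{dic}
\Delta(a)=|d(1)d(-1)|\,\bigl(d(i)N_pN_{2p}N_{4p}\bigr)^2 .
\end{equation}

\section{Minimal Values for Matrices and Elements}

Our first theorem disposes of singular and rectangular matrices.

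\begin{theorem}\label{singular}
If $G$ has order $n\geq3$ then
$$\Lambda(G)=\Lambda^w(G)=\mu(G)^{1/n},\qquad \Lambda_1(G)=\Lambda_1^w(G)=\lambda(G)^{1/n}.$$
If $n=2$ then $\Lambda(G)=\Lambda_1(G)=\sqrt2$ and $\Lambda^w(G)=\Lambda_1^w(G)=\sqrt3$.
\end{theorem}

For the trivial group $\Lambda=\sqrt2$, attained by the row $(1\;\,1)$, and the other three constants equal $2$. For every other finite group the lower bound in \eqref{trivial} improves to $2^{1/n}$. The theorem rests on the following gap.

\begin{lemma}\label{gap}
Let $A\neq0$ be a matrix over $\Z G$ which does not become nonsingular when its zero rows and columns are deleted. Then
$$\Delta(A)\geq n\qquad\text{or}\qquad \Delta(A)^2\geq\max\{2n,\ (n-1)^2+1\}.$$
\end{lemma}

It remains to compare $\mu(G)$ with $\lambda(G)$. Recall that $G$ satisfies the {\it Eichler condition} if no simple factor of $\Q G$ is a totally definite quaternion algebra.

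\begin{theorem}\label{eichler}
Suppose that $G$ satisfies the Eichler condition, and that
$$\lambda(G)\leq (q\,|G|_q)^2\quad\text{for every prime $q$ dividing $|G|$.}$$
Then $\mu(G)=\lambda(G)$.
\end{theorem}

The numerical hypothesis is automatic when $\lambda(G)\leq16$. It is used through a divisibility lemma.

\begin{lemma}\label{div}
Let $A$ be nonsingular with cokernel $M$, and let $M_q$ be the $q$-primary part of $M$ for a prime $q$.

If $M_q\neq0$ then $q\,|G|_q$ divides $\Delta(A)$.

If $M_q$ is not a cyclic $\Z G$-module then $(q\,|G|_q)^2$ divides $\Delta(A)$.
\end{lemma}

\begin{corollary}\label{cor}
All four Lehmer constants equal $\lambda(G)^{1/n}$ if $n\geq3$ and $G$ is
\begin{enumerate}
\item[(i)] abelian, or
\item[(ii)] of odd prime power order, or
\item[(iii)] dihedral of order $2m$, where $m$ is not divisible by $2^2\cdot3^2\prod_{5\leq q\leq113}q$, the product being over primes.
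\end{enumerate}
\end{corollary}

For instance, the values of $\lambda$ in \cite{Lind} and \cite{DP} give
$$\Lambda(C_n)=2^{1/n}\quad(n\geq3\text{ odd}),\qquad \Lambda(C_2^k)=(2^k-1)^{1/2^k}\quad(k\geq2).$$
Thus both ends of the range $2^{1/n}\leq\Lambda(G)\leq(n-1)^{1/n}$ are attained infinitely often. In case (iii) the value of $\lambda(G)$ was determined by Boerkoel and Pinner \cite{BP}.

We do not know whether the numerical hypothesis in Theorem \ref{eichler} can be dropped, and we do not classify the groups with $\mu(G)=\lambda(G)$.

\section{The Dicyclic Groups of Order $8p$}

The Eichler condition cannot be dropped from Theorem \ref{eichler}.

\begin{theorem}\label{main}
Let $p$ be a prime with $p\equiv31$, $47$ or $55$ mod $56$, and let $G=Q_{8p}$. Then
$$\Lambda(G)=\Lambda^w(G)=7^{1/(8p)},\qquad \Lambda_1(G)=\Lambda_1^w(G)=9^{1/(8p)}.$$
\end{theorem}

By Dirichlet's theorem there are infinitely many such groups. The proof has three parts.

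\begin{lemma}\label{three}
If $G$ contains $Q_8$, no nonsingular matrix over $\Z G$ has $\Delta=3$ or $5$.
\end{lemma}

\begin{lemma}\label{noelement}
Let $p\neq7$ be an odd prime. If a nonsingular element $a\in\Z Q_{8p}$ has $\Delta(a)=7$, then $-7$ is a square mod $p$.
\end{lemma}

\begin{lemma}\label{matrix}
Let $p$ be an odd prime such that $2$ and $7$ are non-zero squares mod $p$. Then some nonsingular $2\times2$ matrix over $\Z Q_{8p}$ has $\Delta=7$.
\end{lemma}

These lemmas can be rephrased in terms of the projective ideals introduced by Swan \cite{Swan}. In that language Lemma \ref{three} is classical, and Lemma \ref{matrix} is close to the computation of Swan subgroups by Bentzen and Madsen \cite{BM}. We include direct proofs of both.

The nearest precedent for Theorem \ref{main} is the discovery by Hofmann and Nicholson \cite{HN} of a Swan module over $Q_{56}$ which is stably free but not free. The same group is used in \cite{Sub} to show that an integer group determinant need not be a determinant for a subgroup. For the Lehmer constants to differ, a failure of this kind has to occur at the least value. That does not happen for $Q_{56}$, where Lemmas \ref{div} and \ref{three} and the element $1+x+x^2$ give $\mu=\lambda=9$.

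\section{Proofs}

We shall use four standard results.
\begin{enumerate}
\item[(A)] If $q\nmid|G|$ then $\Z_qG$ is a product of full matrix rings over the rings of integers of unramified extensions of $\Q_q$; see \cite[\S41]{Reiner}.
\item[(B)] (Jacobinski \cite{Jacobinski}.) If $G$ satisfies the Eichler condition and $I$ is a $\Z G$-module with $I\oplus(\Z G)^k\cong(\Z G)^{k+1}$, then $I\cong\Z G$.
\item[(C)] (Hasse--Schilling--Maass, \cite[Theorem 33.15]{Reiner}.) An invertible central element of $\Q G$ which is positive in every irreducible quaternionic representation is the reduced norm of an element of $\Q G$.
\item[(D)] (Strong approximation, \cite[Theorem 7.12]{PR}.) Let $SL_2$ denote the $2\times2$ matrices of reduced norm $1$. Then $SL_2(\Q G)$ is dense in the restricted product over all primes $q$ of the groups $SL_2(\Q_qG)$, taken with respect to the $SL_2(\Z_qG)$.
\end{enumerate}

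\begin{proof}[Proof of Lemma \ref{gap}]
Let $T$ be the integer matrix of $A$, of rank $t\geq1$. The matrix $\bigwedge^tT$ of its $t\times t$ minors has rank one, and its non-zero singular value is $\Delta(A)$. So $\Delta(A)^2$ is the sum of the squares of these minors. For a subspace $W$ let $b(W)$ be the number of its non-zero Pl\"ucker coordinates. Up to a scalar, $\bigwedge^tT$ is the outer product of the Pl\"ucker vectors of the column space $W_1$ and the row space $W_2$ of $T$. Its entries are integers, so
\begin{equation}\label{bb}
\Delta(A)^2\geq b(W_1)\,b(W_2).
\end{equation}

Let $W$ be $W_1$ or $W_2$. It is invariant under the left action of $G$, which permutes the coordinates freely. Let $J$ be the set of coordinates whose unit vector lies in $W$. Let $E$ be the set of the other coordinates that do not vanish identically on $W$. Both sets are $G$-invariant, so $n$ divides $|J|$ and $|E|$. Moreover $W=\Q^J\oplus W'$ with $W'\subseteq\Q^E$.

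Suppose that $E\neq\emptyset$. After reordering $E$, the space $W'$ is spanned by the rows of a matrix $(I\mid B)$, where $B$ has size $u\times v$ and $u+v=|E|$. By the definition of $E$ we have $u,v\geq1$, and $B$ has no zero row or column. Also $b(W)$ is the number of non-zero minors of $B$, the empty minor included. We claim that
\begin{equation}\label{count}
b(W)\geq u+v,\qquad b(W)>(u-1)(v-1).
\end{equation}

Form the bipartite graph on the rows and columns of $B$ whose edges are the non-zero entries. Suppose its $j$th component has $u_j\geq1$ rows and $v_j\geq1$ columns. A shortest path from a row to a column in the same component is an induced path with an even number of vertices. It has a unique perfect matching, so the minor on its vertices is non-zero. The vertex set determines the two ends of the path. Hence the component has at least $1+u_jv_j$ non-zero minors. (This is the bound of Dinolt \cite{Dinolt} and Murty \cite{Murty} for the bases of a connected matroid.) Therefore
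$$b(W)\geq P:=\prod_j(1+u_jv_j).$$

Since $1+u_jv_j\geq u_j+v_j\geq2$, we have $P\geq u+v$. The inequality $P>(u-1)(v-1)$ is clear for one component. Adding a component of size $\alpha\times\beta$ increases $(u-1)(v-1)$ by $\alpha(v-1)+\beta(u-1)+\alpha\beta$. It increases $P$ by $\alpha\beta P\geq\alpha\beta(u+v)$, which is larger. This proves \eqref{count}.

If $n\nmid t$ then $E$ is non-empty for both $W_1$ and $W_2$. Then $b(W_1),b(W_2)\geq n$, and $\Delta(A)\geq n$ by \eqref{bb}.

Suppose that $n\mid t$. If $E$ were empty for both spaces, $T$ would vanish outside an invertible submatrix whose row and column sets are unions of $G$-orbits, contrary to the hypothesis on $A$. So $E\neq\emptyset$ for one of the two spaces. For that space $u=t-|J|$ and $v=|E|-u$ are positive multiples of $n$, and \eqref{bb} and \eqref{count} give the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
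Deleting zero rows and columns does not change $\Delta$. By Lemma \ref{gap}, a matrix with $1<\Delta(A)\leq n-1$ becomes nonsingular after this deletion. For $n\geq3$ the bound \eqref{trivial} shows that only such matrices matter, and both equalities follow.

Let $G=\{1,g\}$. Taking the determinant over the commutative ring $\Z G$ shows that the values of $\Delta$ on nonsingular matrices are the non-zero numbers $|a^2-b^2|$ with $a,b\in\Z$. Thus $\mu(G)=\lambda(G)=3$. The matrices of Lemma \ref{gap} have $\Delta\geq2$, and $\Delta(1+g)=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{div}]
Regard $A$ as a matrix over $\Z S$, where $S$ is a Sylow $q$-subgroup, of order $q^\alpha$. Let $\mathfrak m$ be the ideal of $\Z S$ generated by $q$ and the elements $s-1$, and write $|M/\mathfrak mM|=q^r$. The ideal $\mathfrak m$ acts nilpotently on $M_q$, so $r$ is the least number of generators of $M_q$ over $\Z S$. Thus $r\geq1$ in the first case and $r\geq2$ in the second. It is enough to prove that $q^{r(\alpha+1)}$ divides $\Delta(A)$.

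This is clear if $\alpha=0$. Otherwise take a central element $z\in S$ of order $q$, and put $\sigma=1+z+\cdots+z^{q-1}$. The rings $\Z S/(z-1)$ and $\Z S/(\sigma)$ are torsion free, and $\Q S=\Q S/(z-1)\times\Q S/(\sigma)$. Taking the determinant on each factor gives
$$\Delta(A)=|M/(z-1)M|\cdot|M/\sigma M|.$$
The first module is the cokernel of the image of $A$ over $\Z[S/\langle z\rangle]$, and has the same $r$. By induction its order is divisible by $q^{r\alpha}$. The second module maps onto $M/\mathfrak mM$ because $\sigma\in\mathfrak m$, so its order is divisible by $q^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eichler}]
Suppose that $A$ is nonsingular with $1<\Delta(A)<\lambda(G)$, and let $M$ be its cokernel. By Lemma \ref{div}, $M_q$ is cyclic for each $q$ dividing $|G|$. For these primes put $M'_q=M_q$.

For $q\nmid|G|$ write $\Z_qG=\prod_jM_{d_j}(\mathcal O_j)$ as in (A). If the simple module $(\mathcal O_j/q)^{d_j}$ occurs $m_j$ times in a composition series of $M_q$, put
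$$M_q'=\bigoplus_j(\mathcal O_j/q^{m_j})^{d_j}.$$
This is a cyclic module with the same composition factors as $M_q$. The $M'_q$ have coprime orders, so $M'=\bigoplus_qM'_q$ is cyclic. Write $M'\cong\Z G/I$ for a left ideal $I$. Then $I$ has index $|M|$.

For a finite module $X$ with a resolution $0\to P_1\to P_0\to X\to0$ by finitely generated projective modules, put $\kappa(X)=[P_0]-[P_1]\in K_0(\Z G)$. This class is independent of the resolution and is additive on short exact sequences. It is defined for each $M_q$, since $M_q$ is a summand of $M$. For $q\nmid|G|$ it is also defined for every simple module killed by $q$, since such a module is a summand of $\Z G/q\Z G$. Hence it is defined for $M'$, and
$$\kappa(M')=\kappa(M)=0 .$$
So $I$ is projective and $[I]=[\Z G]$ in $K_0(\Z G)$. By (B), $I=\Z G\,a$ for some $a$. This element is nonsingular with $\Delta(a)=|M|=\Delta(A)$, contradicting the definition of $\lambda(G)$.
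\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{singular} we need only show that $\mu(G)=\lambda(G)$. In case (i), \eqref{frob} gives $\Delta(A)=\Delta(\det A)$, the determinant being taken over $\Z G$. The groups in (ii) and (iii) have no irreducible quaternionic representations, so we may use Theorem \ref{eichler}. In case (ii) its hypothesis follows from $\lambda(G)\leq n-1$.

In case (iii) it is shown in \cite[Theorem 4.1 and Lemma 4.1]{BP} that $\lambda(G)\leq113$, that $\lambda(G)\leq16$ if $4\nmid m$, and that $\lambda(G)\leq27$ if $3\,\|\,m$. This suffices. Indeed $(q|G|_q)^2\geq q^4$ for each prime $q$ dividing $2m$, and this bound rises to $256$ for $q=2$ when $4\mid m$, and to $729$ for $q=3$ when $9\mid m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
We may assume that $G=Q_8$. Let $\ell_1,\ldots,\ell_4$ be the determinants of $A$ in the four linear representations, and $\nu$ its determinant in the quaternionic one. Then $\nu$ is a positive integer and $\Delta(A)=|\ell_1\ell_2\ell_3\ell_4|\nu^2$.

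Suppose that $\Delta(A)$ is $3$ or $5$. Then $\nu=1$, and $A$ is invertible over the local ring $\Z_2Q_8$. Elementary row and column operations do not alter the five determinants, and reduce $A$ to $\operatorname{diag}(u,1,\ldots,1)$. Write
$$u=\sum_{j=0}^3(\alpha_j+\beta_jz)g_j,$$
where $z$ is the central involution and $g_0=1,g_1,g_2,g_3$ represent the cosets of $\langle z\rangle$. Then $1=\nu=\sum_j(\alpha_j-\beta_j)^2$. Working mod $4$, we see that exactly one of the numbers $a_j=\alpha_j+\beta_j$ is odd. Hence
$$\ell_1\ell_2\ell_3\ell_4=\sum_ja_j^4-2\sum_{j<k}a_j^2a_k^2+8a_0a_1a_2a_3\equiv1\pmod 8,$$
which excludes $\pm3$ and $\pm5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{noelement}]
Let $a=f(x)+g(x)y$ have $\Delta(a)=7$. The numbers $d(i)$ and $N_{4p}$ are positive, so \eqref{dic} gives
$$d(1)d(-1)=\pm7,\qquad d(i)=N_{4p}=1,\qquad N_p,N_{2p}\in\{1,-1\}.$$
Now $d(i)=|f(i)|^2+|g(i)|^2$. Replacing $a$ by $ay$ if necessary, we may assume that $g(i)=0$ and that $f(i)$ is a power of $i$.

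Let $\zeta$ be a primitive $p$th root of unity and put $\xi=i\zeta$. Since $f(\xi)\equiv f(i)$ modulo the non-unit $1-\zeta$, we have $f(\xi)\neq0$. If $g(\xi)\neq0$ as well, then taking products over the conjugates $\xi'$ of $\xi$ gives
$$N_{4p}^2=\prod_{\xi'}\bigl(|f(\xi')|^2+|g(\xi')|^2\bigr)>\prod_{\xi'}|f(\xi')|^2\geq1,$$
a contradiction. Thus $g(\xi)=0$ and $f(\xi)$ is a unit. The polynomial $x^{2p}+1$ is the product of the minimal polynomials of $i$ and $\xi$, so
$$g(x)=(x^{2p}+1)g_1(x)$$
with $g_1$ integral.

All conjugates of the algebraic integer $f(\xi)/f(\xi^{-1})$ have absolute value one. By Kronecker's theorem it is a root of unity in $\Q(\xi)$, say $\xi^j$. Reducing mod $1-\zeta$ gives $i^j\equiv f(i)/f(-i)=\pm1$. Distinct powers of $i$ are incongruent mod $1-\zeta$, so $j$ is even. Replacing $a$ by $x^{-j/2}a$ we may assume that $j=0$, and the same congruence then gives $f(i)=f(-i)$. Hence
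$$f(x)\equiv f(x^{-1})\pmod{x^{2p}+1}.$$
Reduce $f$ mod $x^{2p}+1$ to a combination of the $x^k$ with $-p<k\leq p$. Since $x^{-p}\equiv-x^p$, the coefficient of $x^p$ must vanish. We obtain integer Laurent polynomials $f_0$ and $h$ with
$$f(x)=f_0(x)+(x^{2p}+1)h(x),\qquad f_0(x)=f_0(x^{-1}).$$

For any $\eta$ with $\eta^{2p}=1$ we now have $f(\eta)=f_0(\eta)+2h(\eta)$ and $g(\eta)=2g_1(\eta)$. Therefore
\begin{equation}\label{mod4}
d(\eta)\equiv f_0(\eta)^2+2f_0(\eta)\bigl(h(\eta)+h(\eta^{-1})\bigr)\pmod 4 .
\end{equation}
Taking $\eta=\pm1$ shows that the odd integers $d(\pm1)$ are $1$ mod $4$, so $d(1)d(-1)=-7$. The values of an integer Laurent polynomial at $\eta$ and $-\eta$ agree mod $2$. Hence \eqref{mod4} also gives $d(\zeta)\equiv d(-\zeta)$ mod $4$. Taking norms we get $N_p\equiv N_{2p}$ mod $4$, and so $N_pN_{2p}=1$.

On the other hand $d(\pm\zeta)\equiv d(\pm1)$ mod $1-\zeta$. Taking norms again, as is done for dihedral groups in \cite{BP}, gives
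$$1=N_pN_{2p}\equiv\bigl(d(1)d(-1)\bigr)^{(p-1)/2}=(-7)^{(p-1)/2}\pmod p .$$
The lemma follows from Euler's criterion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{matrix}]
Let $G=Q_{8p}$. Choose positive integers $k$ and $m$, with $m$ odd, such that $2k^2\equiv1$ and $m^2\equiv7$ mod $p$. Put
$$F(x)=\frac{x^m-1}{x-1}\cdot\frac{x^{4k}-1}{x^4-1},\qquad
D(x)=F(x)F(x^{-1})\,(1-x^{2p}-x-x^{-1}).$$
As an element of $\Z\langle x\rangle$, $D$ is fixed by $x\mapsto x^{-1}$. It satisfies
\begin{equation}\label{Dmodp}
D(1)=-2k^2m^2\equiv-7,\qquad D(-1)=D(\pm i)=2k^2\equiv1\pmod p.
\end{equation}

Suppose that $\xi^{4p}=1$ and $\xi^4\neq1$. Then $F(\xi)$ is a cyclotomic unit, because $\gcd(m,4p)=\gcd(k,p)=1$. If $\xi^{2p}=1$, the last factor of $D(\xi)$ is $-\xi^{-1}(1+\xi^2)$, a unit because $\xi^2$ has order $p$. If $\xi^{2p}=-1$ it is $|1-\xi|^2$, a unit because $\xi$ has order $4p$. So $D(\xi)$ is always a unit, and is positive when $\rho_\xi$ is quaternionic.

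Let $c$ be the central element of $\Q G$ which acts as
\begin{itemize}
\item $-7$ in the trivial representation,
\item $1$ in the other four irreducible representations of $G/\langle x^4\rangle\cong Q_8$,
\item $D(\xi)$ in $\rho_\xi$ when $\xi^4\neq1$.
\end{itemize}
These values are compatible with Galois conjugation, so $c$ exists. By \eqref{frob} it is enough to find $A\in M_2(\Z G)$ with $\Nrd(A)=c$. We first find, for each prime $q$, an element $a_q\in\Z_qG$ with $\Nrd(a_q)=c$. Write $w=x^4$ and $\sigma=1+w+\cdots+w^{p-1}$.

\smallskip
\noindent{\bf When $q\nmid2p$.} The values of $c$ are algebraic integers, so (A) allows us to take a diagonal matrix in each factor of $\Z_qG$.

\smallskip
\noindent{\bf When $q=2$.} The element $e=\sigma/p$ is a central idempotent of $\Z_2G$. In $e\Z_2G\cong\Z_2Q_8$ we take $1-\sum_{g\in Q_8}g$. It acts as $-7$ in the trivial representation and as the identity in the others.

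For the complementary factor let $R=(1-e)\Z_2\langle x\rangle$, and let $R^+$ be the subring fixed by $x\mapsto x^{-1}$. The element $w-w^{-1}$ is a unit of $R$. Hence $R=R^+\oplus R^+w$ is an \'etale quadratic algebra over $R^+$. The ring $R^+$ is a finite product of complete local rings with finite residue fields. So the norm $R^\times\to(R^+)^\times$ is onto, by surjectivity over finite fields and Hensel's lemma. The element $(1-e)D$ is a unit of $R^+$, since all its values $D(\xi)$ are units. Thus $(1-e)D=f(x)f(x^{-1})$ for some $f\in R$. This $f$ has $\det\rho_\xi(f)=D(\xi)$ whenever $\xi^4\neq1$, as required.

\smallskip
\noindent{\bf When $q=p$.} By \eqref{Dmodp}, and since $p$ is odd, there is an $h\in\Z_p[x]/(x^4-1)$ with
$$h(1)=\frac{D(1)+7}{p},\qquad h(-1)=h(\pm i)=\frac{2k^2-1}{p}.$$
The element $E=D-\sigma h$ of $\Z_p\langle x\rangle$ is fixed by $x\mapsto x^{-1}$, so it is central in $\Z_pG$. It has $E(1)=-7$, $E(-1)=E(\pm i)=1$, and $E(\xi)=D(\xi)$ for $\xi^4\neq1$.

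Let $e_\pm=(1\pm x^{2p})/2$. Then $e_-(E-1)$ is a multiple of $w-1$, which is topologically nilpotent. The binomial series therefore gives an element $f$ of $e_-\Z_p\langle x\rangle$, fixed by $x\mapsto x^{-1}$, with $f^2=e_-E$. Put
$$a_p=e_+\Bigl(E\,\frac{1+y}2+\frac{1-y}2\Bigr)+f .$$
If $\xi^{2p}=-1$ then $\det\rho_\xi(a_p)=f(\xi)^2=E(\xi)$. If $\xi^{2p}=1$ then $\rho_\xi(y)$ has eigenvalues $1$ and $-1$, and $\rho_\xi(a_p)$ acts on the two eigenlines as $E(\xi)$ and $1$. This gives determinant $E(\xi)$. For $\xi=\pm1$ it gives the value $-7$ in the trivial representation and $1$ in the other three linear ones. So $\Nrd(a_p)=c$.

\smallskip
By (C) there is a $b\in\Q G$ with $\Nrd(b)=c$. Let $B=\operatorname{diag}(b,1)$ and
$$U_q=\{X\in SL_2(\Q_qG)\;:\;BX\in M_2(\Z_qG)\}.$$
Each $U_q$ is open and contains $\operatorname{diag}(b^{-1}a_q,1)$. For almost all $q$ the element $b$ is a unit of $\Z_qG$, and then $U_q=SL_2(\Z_qG)$. By (D) some $X\in SL_2(\Q G)$ lies in every $U_q$. The matrix $A=BX$ has entries in $\Z G$ and reduced norm $c$.
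\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The congruences say that $p\equiv7$ mod $8$ and that $p$ is not a square mod $7$. By quadratic reciprocity, $2$ and $7$ are squares mod $p$ and $-7$ is not.

By Lemma \ref{div}, an even value of $\Delta$ on a nonsingular matrix is a multiple of $16$. Lemma \ref{three} excludes $3$ and $5$, and Lemma \ref{matrix} supplies $7$. Hence $\mu(G)=7$.

For elements, Lemma \ref{noelement} excludes $7$ as well, so $\lambda(G)\geq9$. Since $3\nmid4p$, the resultant of $1+x+x^2$ and $x^{4p}-1$ has absolute value $3$, and so $\Delta(1+x+x^2)=9$. Thus $\lambda(G)=9$. Theorem \ref{singular} now gives all four constants.
\end{proof}

\end{document}
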